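# Sharp Grashof scaling for mobile data assimilation in the 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Bradshaw and Jolly proved that nudging through a moving window synchronizes with a two-dimensional Navier–Stokes flow if the sweep frequency is exponentially large in $G^2$, where $G$ is the Grashof number. We prove the following, up to logarithms. For their scheme, frequency $G^{3/2}$ suffices for every initial guess, and frequency $G$ suffices after a short start-up. With a tapered window no start-up is needed. The nudging strength and the number of grid cells need only be of order $G$. Order $G$ is also necessary for each of these three parameters. Finally, a single moving sensor suffices, at polynomial frequency.

## 1. Setting and results

### 1.1 The scheme

We rescale so that the viscosity is $1$ and the domain is $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. Let $H$ be the space of mean-zero, divergence-free $L^2$ fields, let $V=H\cap H^1$, and let $\mathbb P$ be the orthogonal projection onto $H$. Put $B(y,z)=\mathbb P(y\cdot\nabla z)$. The letters $C,c$ denote positive absolute constants. We often use Ladyzhenskaya's inequality $\|z\|_4^2\le C\|z\|\|\nabla z\|$ on $V$.

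The reference flow solves
$$u_t-\Delta u+B(u,u)=f,\qquad u(0)\in V,\quad f\in L^\infty(0,\infty;H).\tag{1}$$
Fix $G\ge10$ with $\limsup_{t\to\infty}\|f(t)\|<G$. Up to a constant factor, $G$ is an upper bound for the Grashof number.

Divide $\mathbb T^2$ into square *cells* of side $h$, and let $\Pi$ replace a function by its cell averages. On each cell $S$,
$$\|g-\Pi g\|_{L^2(S)}\le h\|\nabla g\|_{L^2(S)}.$$
A *gain* is a measurable function $a(x,t)\in[0,1]$ that is constant in $x$ on each cell. The nudged equation is
$$v_t-\Delta v+B(v,v)=f-\mu\,\mathbb P\big(a\,\Pi(v-u)\big),\qquad v(0)=v_0\in H.\tag{2}$$
The operator $a\Pi$ is bounded, symmetric and nonnegative. Hence the usual two-dimensional theory gives a unique global solution. It is strong for $t>0$, and up to $t=0$ if $v_0\in V$. Throughout, $w=v-u$.

For the **mobile scheme**, divide $\mathbb T^2$ into $N^2$ squares $Q_i$ of side $1/N$, where $N\ge2$ and $1/(8Nh)$ is an integer. Let $Q_i'\subset Q_i''$ be the concentric squares of sides $5/(4N)$ and $3/(2N)$. Both are unions of cells.

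Time is divided into *cycles* $[t_n,t_{n+1})$ of lengths $\tau_n$, with $t_0=0$ and $t_n\to\infty$. Each cycle consists of $N^2$ equal slots, one for each $i$, in any order. During slot $i$ we take $a=a_i$, where
$$1_{Q_i'}\le a_i\le 1_{Q_i''}.$$
We single out two choices, which use the same observations.

* The *sharp window* $a_i=1_{Q_i''}$, with constant $\tau_n=\tau$, is the scheme of [3]. The formula there includes a mean correction, whereas here $\mathbb P$ removes the mean. See also Remark 7.
* The *tapered window* is $a_i=\Pi(\phi_i^2)$, where $\phi_i=\max\{0,1-8N\operatorname{dist}(\cdot,Q_i')\}$.

### 1.2 Previous results

For observations on the whole domain ($a\equiv1$), Azouani, Olson and Titi [2, Theorem 2] proved synchronization with $\mu$ and $h^{-2}$ of order $G\log G$. For a fixed window, Biswas, Bradshaw and Jolly [4] proved recovery of analytic flows up to a prescribed nonzero error.

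For a moving window, the best result I know is [3, Theorem 1.1]. For fixed $N$ and $v_0=0$, it gives exponential synchronization if
$$\mu\gtrsim G^2,\qquad h\lesssim\mu^{-1},\qquad \tau\lesssim\mu^{-1}e^{-CG^2}.$$
Moving observers were studied numerically in [7]. A single moving actuator was used to stabilize linear parabolic equations in [5].

### 1.3 New results

Let $\kappa(t)$ be the least number such that
$$\|u(t)\|_\infty\le\kappa(t),\qquad 2\int|\nabla u(t)|\,|z|^2\le\|\nabla z\|^2+\kappa(t)\|z\|^2\quad\text{for all } z\in V.\tag{3}$$
Lemma 5 gives an absolute constant $C_0\ge1$ such that every solution of (1) eventually satisfies
$$\|f(t)\|\le G,\qquad\|\nabla u(t)\|\le G,\qquad\kappa(t)\le\Lambda:=C_0G\log^2G.\tag{4}$$
"Assume (4)" means that the clock starts after this transient, so that (4) holds for $t\ge0$. The paper [3] makes the same kind of normalization.

Our condition on $\mu$ and $h$, for a target decay rate $\gamma$, is
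$$\min\{\mu,h^{-2}\}\ge8N^2\gamma.\tag{5}$$

**Theorem 1 (synchronization).** There is $c>0$ with the following property. Assume (4), $\gamma\ge\Lambda$ and (5). Then the mobile scheme satisfies
$$\|w(t)\|^2\le2e^{-\gamma t}\|w(0)\|^2\qquad(t\ge0)\tag{6}$$
in each of the following cases.

* **(a)** For all $n$, $\ \tau_n\sqrt\gamma\,\big(\sqrt\mu+Ne^{-\gamma t_n/2}\|w(0)\|\big)\le c$.
* **(b)** The window is tapered, $\mu h^2\le c$, $\|\nabla v_0\|\le2G$, and $N^2\tau_n\sqrt{\mu\gamma}\le c$ for all $n$.

If $v_0=0$, then $\|w(0)\|\le G$, and (a) reduces to $\tau_n\lesssim(\mu\gamma)^{-1/2}$ after a start-up of length $\gamma^{-1}\log G$. If one starts from a coarse snapshot, $v_0=\mathbb P\Pi u(0)$, then $\|w(0)\|\le hG\le\sqrt\mu/N$, so no start-up is needed.

**Theorem 2 (all initial data).** There is $c>0$ with the following property. Suppose $\gamma\ge4C_0G\sqrt{\log G}$, (5) holds, and the cycles have constant length $\tau$ with
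$$\tau\sqrt\mu\,(\sqrt\gamma+NG)\le c.$$
Then for every solution of (1) and every $v_0\in H$, the mobile scheme satisfies
$$\limsup_{t\to\infty}t^{-1}\log\|w(t)\|^2\le-\gamma/4.$$

Call a sweep *row by row* if each cycle visits the rows of squares from bottom to top, in any order within a row.

**Theorem 3 (necessity).** There are absolute constants $c_1,\eta,G_0>0$ with the following property. Let $G\ge G_0$, and suppose one of these conditions holds:

* **(i)** $\mu\le c_1G$, with any $h$ and any gain;
* **(ii)** $h^{-2}\le c_1G$, with any $\mu$ and any gain;
* **(iii)** the mobile scheme sweeps row by row, with $N\ge3$, constant cycle length and $\tau^{-1}\le c_1G$, with any $\mu$ and $h$.

Then there is a smooth pair $(u,f)$ satisfying (1) and (4) for all $t\geq 0$ such that $\limsup_{t\to\infty}\|w(t)\|\ge\eta$ for a residual, hence dense, set of $v_0\in V$. In cases (i) and (ii), $u$ and $f$ are independent of time.

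For fixed $N$, ignoring constants and logarithms, the required sizes compare as follows.

| | $\mu$ | $h^{-2}$ | $\tau^{-1}$ |
|---|---|---|---|
| [3]: sharp window, $v_0=0$ | $G^2$ | $G^4$ | $G^2e^{CG^2}$ |
| Theorem 2: sharp window, any $v_0$ | $G$ | $G$ | $G^{3/2}$ |
| Theorem 1(a): sharp window, after start-up or from a snapshot | $G$ | $G$ | $G$ |
| Theorem 1(b): tapered window, $v_0=0$ | $G$ | $G$ | $G$ |
| Theorem 3: necessary | $G$ | $G$ | $G$ |

Cases (i) and (ii) of Theorem 3 include $a\equiv1$. So the conditions of [2] are also optimal for cell averages, up to the logarithm.

**Theorem 4 (one sensor suffices).** There are $C,c>0$ with the following property. Assume (4) and $\gamma\ge\Lambda$. Let $a$ be any gain with $\int_{t_n}^{t_{n+1}}a(x,t)\,dt\ge\theta\tau_n$ for all $x$ and $n$, where $0<\theta\le1$. Then (6) holds provided
$$\min\{\theta\mu,h^{-2}\}\ge C\gamma,\qquad \tau_n\sqrt{\mu\gamma}\,\big(\sqrt\gamma+e^{-\gamma t_n/2}\|w(0)\|\big)\le c\quad\text{for all }n.$$

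A single sensor that measures one cell average at a time corresponds to $\theta=h^2$. Up to logarithms, it recovers the flow from $v_0=0$ with $h^{-2}\sim G$, $\mu\sim G^2$ and $\tau^{-1}\sim G^{5/2}$.

Two gaps remain. I have not removed the logarithms. Also, for the sharp window run at constant frequency from arbitrary data, the threshold is only located between $G$ and $G^{3/2}$.

### 1.4 Method

Like [3], we localize the energy of $w$ with a partition of unity. The exponential loss in [3] comes from controlling $\|\nabla w\|/\|w\|$ at every instant. We use only the dissipation integrated over a cycle. If this were small, the local energies would barely change. The window would then meet most of the error, which forces the dissipation to be large.

For necessity we shrink an unstable vortex to size $G^{-1/2}$. We either place it inside one cell or carry it along a path that avoids the window.

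## 2. Bounds on the reference flow

**Lemma 5.** There is an absolute $C_0\ge1$ such that every solution of (1) satisfies (4) for large $t$, and
$$\limsup_{t\to\infty}\frac1t\int_0^t\kappa\le C_0G\sqrt{\log G}.\tag{7}$$

*Proof.* Ladyzhenskaya's inequality gives $\kappa\le C(\|\Delta u\|+\|\nabla u\|^2)$, so $\kappa$ is locally integrable. The enstrophy inequality
$$\tfrac d{dt}\|\nabla u\|^2+\|\Delta u\|^2\le\|f\|^2$$
gives $\|\nabla u\|\le G$ for large $t$, and $\limsup t^{-1}\int_0^t\|\Delta u\|^2\le G^2$.

*The averaged bound.* Split $u=u^\flat+u^\sharp$ into Fourier modes with $|k|\le G$ and $|k|>G$. For large $t$,
$$\|\nabla u^\flat\|_\infty\le C\sqrt{\log G}\,\|\Delta u\|,\qquad\|\nabla u^\sharp\|^2\le G^{-1}\|\nabla u\|\|\Delta u\|\le\|\Delta u\|.$$
Moreover $2\int|\nabla u^\sharp||z|^2\le\|\nabla z\|^2+C\|\nabla u^\sharp\|^2\|z\|^2$. Hence $\kappa\le C\sqrt{\log G}\,\|\Delta u\|$, and (7) follows.

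*The pointwise bound.* Let $\omega=\operatorname{curl}u$ and $2\le p<\infty$. Take $t$ so large that $\|f\|,\|\omega\|\le G$ on $[t-1,t]$. For smooth $\varphi_0$, solve
$$\partial_r\varphi-u(t-r)\cdot\nabla\varphi=\Delta\varphi,\qquad\varphi(0)=\varphi_0,\qquad 0\le r\le1.$$
Because the drift is divergence free, the $L^1$ norm does not increase and $\frac d{dr}\|\varphi\|^2=-2\|\nabla\varphi\|^2$. Nash's inequality [9], in the form $\|g\|^2\le C\|g\|_1(\|\nabla g\|+\|g\|_1)$, then gives $\|\varphi(r)\|\le Cr^{-1/2}\|\varphi_0\|_1$. By Riesz–Thorin interpolation,
$$\|\varphi(r)\|\le Cr^{1/p-1/2}\|\varphi_0\|_{p'}.$$
Consequently, for $r\le1/2$,
$$\int_r^{2r}\|\nabla\varphi\|\le r^{1/2}\|\varphi(r)\|\le Cr^{1/p}\|\varphi_0\|_{p'}.$$
Summing over $r=2^{-j}$ gives $\int_0^1\|\nabla\varphi\|\le Cp\|\varphi_0\|_{p'}$. By duality with the vorticity equation,
$$|\langle\omega(t),\varphi_0\rangle|\le G\|\varphi(1)\|+G\int_0^1\|\nabla\varphi\|\le CpG\|\varphi_0\|_{p'}.$$
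The Calderón–Zygmund inequality now yields $\|\nabla u(t)\|_p\le Cp\|\omega(t)\|_p\le Cp^2G$.

Taking $p=4$ gives $\|u(t)\|_\infty\le CG$. Next take $p=\log G$. By the Hölder, Ladyzhenskaya and Young inequalities, with $A=Cp^2G$,
$$2\int|\nabla u||z|^2\le2\|\nabla u\|_p\|z\|_{2p'}^2\le A\|z\|^{2/p'}\|\nabla z\|^{2/p}\le\|\nabla z\|^2+A^{p'}\|z\|^2.$$
Finally, $A^{p'}=A\,(Cp^2e^p)^{1/(p-1)}\le CG\log^2G$. ∎

## 3. Decay over one cycle

The error satisfies
$$w_t-\Delta w+(u+w)\cdot\nabla w+w\cdot\nabla u+\nabla q=-\mu\mathbb P(a\Pi w),\tag{8}$$
where $q$ has mean zero and $-\Delta q=\operatorname{div}\operatorname{div}(u\otimes w+w\otimes u+w\otimes w)$. Therefore
$$\|q\|\le C(\kappa+\|\nabla w\|)\|w\|.\tag{9}$$
Set
$$E=\|w\|^2,\qquad D=\|\nabla w\|^2+2\mu\|a^{1/2}\Pi w\|^2.$$
Testing (8) with $w$ and using (3) gives, for any gain,
$$E'+D\le\kappa E.\tag{10}$$

Consider a cycle $I=[s,s+\tau]$ with $\int_I\kappa\le\gamma\tau\le1/4$, and write $E_0=E(s)$. By (10), $E\le2E_0$ on $I$, and
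$$E(s+\tau)+\int_ID\le(1+2\gamma\tau)E_0.$$
Hence either
$$E(s+\tau)\le e^{-\gamma\tau}E_0,\tag{11}$$
or $E_0>0$ and
$$\int_ID\le3\gamma\tau E_0.\tag{12}$$

**Lemma 6.** There is $c_0\in(0,1/4]$ with the following property. Consider the mobile scheme with $\gamma\ge1$ and (5). Suppose a cycle $I=[s,s+\tau]$ satisfies
$$\int_I\kappa\le\gamma\tau,\qquad\tau\sqrt{\mu\gamma}\le c_0,$$
and at least one of
$$\text{(A)}\quad N\tau\sqrt\gamma\,\|w(s)\|\le c_0,\qquad\qquad\text{(B)}\quad N\int_I\|\nabla w\|\le c_0.$$
Then (11) holds.

*Proof.* By (5), $N\le\sqrt\mu$ and $N\gamma\tau\le\tau\sqrt{\mu\gamma}\le c_0$. It therefore suffices to derive a contradiction from (12) and $E_0>0$.

In case (A), Cauchy–Schwarz and (12) give $N\int_I\|\nabla w\|\le N\tau\sqrt{3\gamma E_0}$. So in both cases
$$N\int_I\|\nabla w\|\le2c_0.\tag{13}$$

Choose a smooth partition of unity $\psi_i\ge0$ with $\operatorname{supp}\psi_i\subset Q_i'$ and $\sum_i|\nabla\psi_i|\le CN$. Put $e_i=\int\psi_i|w|^2$. From (8),
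$$\begin{aligned}e_i'={}&-2\int\psi_i|\nabla w|^2-\int\nabla\psi_i\cdot\nabla|w|^2-2\int\psi_i\,(w\cdot\nabla u)\cdot w\\&+\int\big(|w|^2(u+w)+2qw\big)\cdot\nabla\psi_i-2\mu\int\psi_i\,w\cdot\mathbb P(a\Pi w).\end{aligned}$$
Take absolute values and sum over $i$. By (3), (9) and $\|w\|_3^3\le C\|\nabla w\|E$, the five terms contribute at most, respectively,
$$2D,\qquad CN\sqrt{DE},\qquad D+\kappa E,\qquad CN(\kappa+\|\nabla w\|)E,\qquad C\sqrt{\mu DE}.$$
Integrate over $I$, using $E\le2E_0$, (12), (13) and $N\le\sqrt\mu$. For $c_0$ small enough,
$$\sum_i\int_I|e_i'|\le C\big(N\gamma\tau+c_0+\tau\sqrt{\mu\gamma}\big)E_0\le\tfrac12E_0.\tag{14}$$

Let $I_i$ be slot $i$, which has length $\tau/N^2$. During $I_i$ we have $a=1$ on $Q_i'$. Orthogonality on each cell and (5) give
$$e_i\le\|w\|^2_{L^2(Q_i')}\le\|a^{1/2}\Pi w\|^2+h^2\|\nabla w\|^2\le\frac{D}{8N^2\gamma}\quad\text{on }I_i.$$
Compare $e_i(s)$ with the average of $e_i$ over $I_i$, and sum over $i$:
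$$E_0=\sum_ie_i(s)\le\frac{N^2}\tau\sum_i\int_{I_i}e_i+\sum_i\int_I|e_i'|\le\frac1{8\gamma\tau}\int_ID+\frac12E_0\le\frac78E_0.$$
This is a contradiction. ∎

**Remark 7.** The analysis in [3] uses an operator $I_{h,t}$, with values supported in the current window $Q''$, through the bounds
$$\|I_{h,t}w\|\le C_I\|w\|_{L^2(Q'')},\qquad\|1_{Q''}w-I_{h,t}w\|\le C_Ih\|\nabla w\|,$$
and it assumes $2C_I^2\mu h^2\le1$. For any such operator, put $D=\|\nabla w\|^2+2\mu\langle I_{h,t}w,w\rangle$. Then
$$D\ge\tfrac12\|\nabla w\|^2+\mu\|w\|^2_{L^2(Q'')},\qquad \mu\|I_{h,t}w\|\le C_I\sqrt{\mu D}.$$
These bounds suffice for the proof above. So Lemma 6 and Theorem 1(a) also hold for these operators, with constants depending on $C_I$.

## 4. Proofs of Theorems 1, 2 and 4

### Proof of Theorem 1

We show $E(t_n)\le e^{-\gamma t_n}E(0)$ by induction. Suppose this holds for all indices up to $n$. Since $\kappa\le\gamma$ and $\gamma\tau_k\le1/4$ for all $k$, inequality (10) gives (6) on $[0,t_{n+1}]$. It remains to apply Lemma 6 on $[t_n,t_{n+1}]$.

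**(a)** The hypothesis and the inductive bound give $\tau_n\sqrt{\mu\gamma}\le c_0$ and condition (A), provided $c\le c_0$.

**(b)** Poincaré's inequality gives $\|w(0)\|\le3G/(2\pi)\le G$. If $\gamma t_n\ge2\log G$, then $\|w(t_n)\|\le1$, and (A) holds because $N\le\sqrt\mu$. Otherwise $\gamma t_{n+1}\le3\log G$, and we verify (B) by an enstrophy estimate.

Let $\phi$ be the current cutoff $\phi_i$. Put $X=\|\phi\nabla v\|$ and $Y=G+N\|w\|$. Write
$$a\Pi w=\phi^2w+r,\qquad r=\Pi\big((a-\phi^2)w\big)+(\Pi-1)(\phi^2w).$$
Since $|\nabla\phi|\le8N$ and $|a-\phi^2|\le CNh$, we have $\|r\|\le Ch(X+Y)$. Integration by parts gives
$$\langle\phi^2w,\Delta v\rangle\le-X^2+CXY.$$
Test (2) with $-\Delta v$ and use $\langle B(v,v),\Delta v\rangle=0$:
$$\tfrac12\tfrac d{dt}\|\nabla v\|^2+\|\Delta v\|^2\le-\mu X^2+C\mu XY+\big(G+C\mu h(X+Y)\big)\|\Delta v\|.$$
If $\mu h^2$ is small enough, Young's inequality yields
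$$\tfrac d{dt}\|\nabla v\|^2\le C\mu\,(G^2+N^2E).$$
Integrate, using (6). For $t\le t_{n+1}$,
$$\|\nabla v(t)\|^2\le4G^2+C\frac\mu\gamma G^2(\log G+N^2)\le CN^2\mu\gamma,$$
because $G^2\log G\le\gamma^2$. Together with $\|\nabla u\|\le G$, this gives
$$N\int_{t_n}^{t_{n+1}}\|\nabla w\|\le CN^2\tau_n\sqrt{\mu\gamma}\le Cc.$$
For small $c$ this is (B). ∎

### Proof of Theorem 2

We may assume $E(0)>0$. Test (2) with $v$. Since $-\langle a\Pi(v-u),v\rangle\le\frac14\|u\|^2$,
$$\tfrac12\tfrac d{dt}\|v\|^2+\|\nabla v\|^2\le\|f\|\|v\|+\tfrac\mu4\|u\|^2.$$
Hence, for every $v_0$,
$$\limsup_{t\to\infty}\frac1t\int_0^t\|\nabla w\|\le CG\sqrt\mu.$$

By Markov's inequality, the cycles violating (B) have upper density at most $CN\tau G\sqrt\mu/c_0$. This is at most $1/4$ if $c$ is small. By (7), the cycles with $\int_I\kappa>\gamma\tau$ also have upper density at most $1/4$.

Lemma 6 therefore applies to a set of cycles of lower density at least $1/2$. At all other times we use $E'\le\kappa E$. This gives
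$$\log E(t)\le\log E(0)-\tfrac12\gamma t+\int_0^t\kappa+o(t)\le-\tfrac14\gamma t+o(t).\qquad∎$$

### Proof of Theorem 4

By the induction used for Theorem 1, it suffices to prove (11) on a cycle $I=[s,s+\tau]$ with
$$\tau\sqrt{\mu\gamma}\,(\sqrt\gamma+\sqrt{E_0})\le c.$$
We may assume (12). Choose $t_*\in I$ with $\|\nabla w(t_*)\|^2\le3\gamma E_0$.

Let $p$ be the projection of $w$ onto the eigenspaces of $-\Delta$ with eigenvalues at most $\mu$. Then $\|w-p\|^2\le\|\nabla w\|^2/\mu$, and so
$$\|a^{1/2}\Pi p\|^2\le2D/\mu.$$
Writing the nonlinear terms of (8) in divergence form gives
$$\|p_t\|\le C\sqrt\mu\,\big((1+\|w\|)\sqrt D+\gamma\|w\|\big).$$
By (12), it follows that $\int_I\|p_t\|\le Cc\sqrt{E_0}$.

For every $x$ and every $t\in I$,
$$|\Pi p(x,t_*)|^2\le2|\Pi p(x,t)|^2+2\Big(\int_I|\Pi p_t(x,r)|\,dr\Big)^2.$$
Average in $t$ with weight $a(x,t)$, whose total mass is at least $\theta\tau$. Then integrate in $x$ and use Minkowski's inequality:
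$$\|\Pi p(t_*)\|^2\le\frac4{\theta\tau\mu}\int_ID+2\Big(\int_I\|p_t\|\Big)^2\le\Big(\frac{12\gamma}{\theta\mu}+Cc^2\Big)E_0.$$
Also $\|(w-\Pi p)(t_*)\|\le(h+\mu^{-1/2})\sqrt{3\gamma E_0}$. With suitable constants in the hypotheses, we obtain $E(t_*)\le E_0/4$. By (10),
$$E(s+\tau)\le E_0/2\le e^{-\gamma\tau}E_0.\qquad∎$$

## 5. Proof of Theorem 3

### 5.1 An unstable viscous vortex

We use Vishik's unstable vortex [10], in the compactly supported form of Albritton, Brué and Colombo [1, Theorem 2.1 and Proposition 2.2]. Such vortices were used in [8] to bound attractor dimensions from below.

For $m\ge2$, let $L^2_m$ be the functions in $L^2(\mathbb R^2)$ invariant under rotation by $2\pi/m$. The Biot–Savart operator $\mathrm{BS}:L^2_m\to\dot H^1$ is well defined within this symmetry class.

> **Theorem ([10], [1]).** There are $m\ge2$ and a field $W_0=g(|y|)y^\perp\in C_c^\infty(\mathbb R^2)$, with vorticity $\Omega_0$, with the following properties. The operator $K\zeta=\mathrm{BS}[\zeta]\cdot\nabla\Omega_0$ is compact on $L^2_m$, and $-W_0\cdot\nabla-K$ has an eigenvalue $\lambda_0$ on $L^2_m$ with $\operatorname{Re}\lambda_0>0$.

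The instability survives a small viscosity. We include the perturbation argument, which is of the standard type used in [1, 10]. Let $L^2_\sigma$ denote the divergence-free $L^2$ fields on $\mathbb R^2$. On the plane, $B$ is defined using the projection onto $L^2_\sigma$.

**Lemma 8.** For some multiple $W$ of $W_0$, the operator
$$\mathcal Lz=\Delta z-B(W,z)-B(z,W)$$
on $L^2_\sigma$ has an eigenvalue with positive real part.

*Proof.* For $\varepsilon\ge0$, let $A_\varepsilon=W_0\cdot\nabla-\varepsilon\Delta$ on $L^2_m$. These operators are maximal accretive. Smooth compactly supported functions in $L^2_m$ form a core for $A_0$, and $A_\varepsilon\to A_0$ on this core. Hence $(\lambda+A_\varepsilon)^{-1}\to(\lambda+A_0)^{-1}$ strongly for $\operatorname{Re}\lambda>0$. Since $K$ is compact,
$$F_\varepsilon(\lambda)=1+(\lambda+A_\varepsilon)^{-1}K$$
converges to $F_0(\lambda)$ in norm, locally uniformly in the right half-plane.

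The operator $F_0(\lambda)$ is invertible for large real $\lambda$. By the analytic Fredholm theorem, it is invertible on a small circle around $\lambda_0$. Suppose $F_\varepsilon$ were invertible on the enclosed disc for a sequence $\varepsilon\to0$. The maximum principle would then bound $F_\varepsilon(\lambda_0)^{-1}$ uniformly. This is impossible, because $F_0(\lambda_0)$ has a kernel.

So there are $\varepsilon>0$, $\operatorname{Re}\lambda>0$ and $0\ne\zeta\in H^2\cap L^2_m$ with
$$\lambda\zeta=\operatorname{div}\big(\varepsilon\nabla\zeta-\zeta W_0-\Omega_0\mathrm{BS}[\zeta]\big).$$
The field in parentheses is in $L^2$, so $z=\nabla^\perp\Delta^{-1}\zeta\in H^3$. The difference $z-\mathrm{BS}[\zeta]$ is a constant vector invariant under rotation by $2\pi/m$, and hence is zero.

Put $W=W_0/\varepsilon$. The $L^2$ field $\mathcal Lz-(\lambda/\varepsilon)z$ has zero curl and zero divergence, so it vanishes. ∎

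The operator $\mathcal L$ is a relatively compact perturbation of the Stokes operator. It therefore generates an analytic semigroup, and its spectrum outside $(-\infty,0]$ consists of isolated eigenvalues of finite multiplicity.

Choose $\sigma>0$ so that the line $\operatorname{Re}\lambda=\sigma$ misses the spectrum and has an eigenvalue to its right. Let $P$ be the spectral projection for the eigenvalues to its right. It is real, nonzero and of finite rank. Fix $T$ so large that $M=e^{\sigma T}\ge10$ and
$$\|e^{T\mathcal L}Pz\|\ge M\|Pz\|,\qquad\|e^{T\mathcal L}(1-P)z\|\le\tfrac M{10}\|z\|\qquad(z\in L^2_\sigma).\tag{15}$$
Extend $P$ to all $L^2$ fields by first projecting onto $L^2_\sigma$. The objects $W$, $P$ and $T$ are now fixed.

### 5.2 The instability persists under nudging

Let $H_R$ be the analogue of $H$ on the torus $\mathbb T_R^2$ of side $R$. We identify a field on $\mathbb T_R^2$ with its restriction to $(-R/2,R/2)^2$, extended by zero. Define the open cone
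$$\mathcal C=\{z\in H_R:\ \|Pz\|>\tfrac12\|z\|\}.$$
Write $\mathbb D_r=\{|y|<r\}$.

**Lemma 9.** There is $\eta\in(0,1)$, with $\operatorname{supp}W\subset\mathbb D_{1/\eta}$, such that for every $R\ge4/\eta$ the cone $\mathcal C$ is nonempty and the following holds. Suppose that:

* $b$ is a smooth divergence-free field on $\mathbb T^2_R$, with $b=0$ on $\mathbb D_{1/\eta}$ and $\|\nabla b\|_\infty\le\eta$;
* $J(s)$ is a bounded measurable family of symmetric nonnegative operators on $L^2(\mathbb T_R^2)$, with $\langle J(s)\varphi,\varphi\rangle\le\eta\|\varphi\|^2$ for every divergence-free $\varphi\in C_c^\infty(\mathbb D_{1/\eta})$;
* $w_1,w_2$ are strong $H_R$-valued solutions on $[0,T]$, with $\|w_j(s)\|\le\eta$, of
$$w_s-\Delta w+B(W+b,w)+B(w,W+b)+B(w,w)=-\mathbb PJw.\tag{16}$$

If $z=w_1-w_2$ has $z(0)\in\mathcal C$, then $z(T)\in\mathcal C$ and $\|z(T)\|\ge2\|z(0)\|$.

The number $\eta$ does not depend on the norm of $J$. This is what allows arbitrarily large $\mu$ in Theorem 3.

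*Proof.* Approximate a nonzero element of the range of $P$ by a divergence-free $C_c^\infty$ field. Such a field has zero integral, so it lies in $\mathcal C$ for all large $R$.

Suppose the main assertion fails along a sequence $\eta_n\to0$, so that $R_n\to\infty$. Let $z_n$ be the corresponding differences, divided by their initial norms. We omit the index $n$ on $b$, $J$, $w_1$ and $w_2$. Then
$$\partial_sz_n-\Delta z_n+B(W+b+w_1,z_n)+B(z_n,W+b+w_2)=-\mathbb PJz_n.$$

*Uniform bounds.* The energy identity for (16) gives $\int_0^T\|\nabla w_2\|^2\le C\eta_n^2$. For $z_n$ we have
$$\tfrac d{ds}\|z_n\|^2+2\|\nabla z_n\|^2+2\langle Jz_n,z_n\rangle=-2\int\big(z_n\cdot\nabla(W+b+w_2)\big)\cdot z_n.\tag{17}$$
By scaling, Ladyzhenskaya's constant is independent of $R$. So the right side is at most $\|\nabla z_n\|^2+C(1+\|\nabla w_2\|^2)\|z_n\|^2$. Grönwall's inequality gives
$$\sup_{[0,T]}\|z_n\|^2+\int_0^T\big(\|\nabla z_n\|^2+\langle Jz_n,z_n\rangle\big)\le C.\tag{18}$$
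In particular, the terms containing $b$ and $w_2$ in (17) have time integrals $O(\eta_n)$.

*The limit.* Fix a divergence-free $\varphi\in C_c^\infty(\mathbb R^2)$. For large $n$, $b$ vanishes on its support, and
$$\tfrac d{ds}\langle z_n,\varphi\rangle=\langle z_n,\Delta\varphi\rangle+\int(W\otimes z_n+z_n\otimes W):\nabla\varphi+\rho_n.$$
By Cauchy–Schwarz for the form defined by $J$,
$$|\rho_n|\le2\eta_n\|\nabla\varphi\|_\infty\|z_n\|+\eta_n^{1/2}\|\varphi\|\langle Jz_n,z_n\rangle^{1/2}.$$
Thus $\rho_n\to0$ in $L^2(0,T)$, and the functions $\langle z_n,\varphi\rangle$ are equicontinuous.

Every weak limit point of $z_n(s)$ in $L^2(\mathbb R^2)$ is divergence free, so it is determined by these pairings. A diagonal argument gives a subsequence with $z_n(s)\rightharpoonup z(s)$ for every $s\in[0,T]$.

On any disc $\mathbb D$, it follows that $z_n\to z$ in $L^2(0,T;H^{-1}(\mathbb D))$. Together with the $H^1$ bound in (18), this gives strong convergence in $L^2(0,T;L^2(\mathbb D))$.

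The limit belongs to $L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$ and solves $z_s=\mathcal Lz$ weakly. Hence $z(s)=e^{s\mathcal L}z(0)$, and $z$ satisfies the energy identity.

Integrate (17) and drop the $J$ term. Use lower semicontinuity for the gradient term, and strong local convergence for the term containing $W$:
$$\begin{aligned}\limsup_n\|z_n(T)\|^2&\le1-2\int_0^T\|\nabla z\|^2-2\int_0^T\!\!\int(z\cdot\nabla W)\cdot z\\&=1+\|z(T)\|^2-\|z(0)\|^2.\end{aligned}\tag{19}$$

*Conclusion.* Since $P$ has finite rank, $Pz_n(s)\to Pz(s)$ strongly. Thus $\|Pz(0)\|\ge1/2$, while $\|z(0)\|\le1$. Put $A=\|Pz(T)\|$. By (15),
$$A\ge M/2\ge5,\qquad\|(1-P)z(T)\|\le M/10\le A/5.$$
By (19),
$$\limsup_n\|z_n(T)\|\le1+\tfrac65A<2A=2\lim_n\|Pz_n(T)\|.$$
Also $\liminf_n\|z_n(T)\|\ge\|z(T)\|\ge\frac45A\ge4$. Both conclusions of the lemma therefore hold for large $n$, a contradiction. ∎

### 5.3 The reference flow

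Fix a smooth, $1$-periodic, mean-zero function $\chi$ with $\chi=1$ on $[-1/4,1/4]$. Set
$$C_1=2(\|\Delta W\|+\|\chi''\|),\qquad R=\sqrt{G/C_1},\qquad\rho=\frac1{\eta R}.$$
Choose $G_0$ so that $\rho\le1/12$ for $G\ge G_0$. Choose $c_1$ so that
$$c_1C_1(1+\|\chi'\|_\infty)\le\eta^2/4.$$

In cases (i) and (ii), let $\beta=0$ and let $X_0$ be the centre of a cell. In case (iii), let $\beta=1/\tau$ and $X_0=(0,1/2)$. In all cases $\beta\le c_1C_1R^2$. Put $X(t)=X_0+\beta te_2$, where $e_2=(0,1)$, and define on $\mathbb T^2$
$$u(x,t)=R\,W\big(R(x-X(t))\big)+\beta\chi(x_1)e_2,\qquad f=-\Delta u.$$

The shear equals the constant $\beta e_2$ on the support of the vortex. Also $W\cdot\nabla W$ is the gradient of a compactly supported radial function. Hence $u_t+B(u,u)=0$, and $u$ solves (1). Moreover,
$$\|\nabla u\|\le\|f\|\le R^2\|\Delta W\|+\beta\|\chi''\|\le G/2.$$
Since $u$ is steady or time periodic, Lemma 5 shows that (4) holds for all $t$.

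Now change variables by
$$w(x,t)=R\,\tilde w\big(R(x-X(t)),R^2t\big).$$
This preserves the $L^2$ norm. It turns (8) into (16), with
$$b(y)=\frac\beta R\big(\chi(y_1/R)-1\big)e_2$$
and with $J$ unitarily equivalent to $R^{-2}\mu a\Pi$. The field $b$ satisfies the hypotheses of Lemma 9.

The disc $\mathbb D_{1/\eta}$ corresponds to the disc of radius $\rho$ about $X(t)$. We check the hypothesis on $J$ in each case.

* **(i)** Here $\|J\|\le\mu/R^2\le c_1C_1\le\eta$.
* **(ii)** Here $h\ge(c_1C_1)^{-1/2}R^{-1}\ge2\rho$, so the disc lies in one cell. A compactly supported divergence-free field has zero integral. Hence $\Pi$ annihilates every such field supported in the disc.
* **(iii)** At time $t$, the window lies within vertical distance $5/(4N)$ of the line $x_2=t/\tau \pmod 1$. The point $X(t)$ is at distance $1/2$ from that line. Since $\frac12-\frac5{4N}\ge\frac1{12}\ge\rho$, the gain vanishes on the disc.

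So the hypotheses of Lemma 9 on $b$ and $J$ hold on every time interval of length $T/R^2$.

### 5.4 Generic initial guesses do not synchronize

For integers $k\ge1$, let
$$\Sigma_k=\{v_0\in V:\ \|v(t)-u(t)\|\le\eta\text{ for all }t\ge k\}.$$
This set is closed, by continuous dependence on the data. By Baire's theorem, it suffices to show that it has empty interior.

Let $\mathcal C_k\subset H$ be the cone $\mathcal C$, written in the original variables at time $k$. If $v_0,v_0'\in\Sigma_k$, then the corresponding solutions satisfy
$$v'(k)-v(k)\notin\mathcal C_k.\tag{20}$$
Otherwise, iterating Lemma 9 would make $\|v'-v\|$ unbounded, although it is at most $2\eta$ for $t\geq k$.

Suppose $v_0$ is an interior point of $\Sigma_k$, and let $\xi\in V$. Apply (20) to $v_0'=v_0+\delta\xi$, divide by $\delta$, and let $\delta\to0$. The two-dimensional Navier–Stokes flow is differentiable in its initial data [11], and the bounded linear nudging term does not affect that proof. So the difference quotients converge in $H$ to $Z_\xi(k)$, where
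$$\partial_tZ_\xi-\Delta Z_\xi+B(v,Z_\xi)+B(Z_\xi,v)=-\mu\mathbb P(a\Pi Z_\xi),\qquad Z_\xi(0)=\xi.$$
Thus the subspace $\{Z_\xi(k):\xi\in V\}$ misses the nonempty open set $\mathcal C_k$. We obtain a contradiction by showing that this subspace is dense in $H$.

Let $g_k\in H$ be orthogonal to it. Solve the adjoint equation
$$-g_t-\Delta g=\mathbb P\Big(v\cdot\nabla g+\sum_jv_j\nabla g_j-\mu a\Pi g\Big),\qquad g(k)=g_k.$$
The pairing $\langle Z_\xi,g\rangle$ is constant in time, so $g(0)=0$. The solution $g$ is strong for $t<k$, and
$$\|g_t+\Delta g\|\le\alpha(t)\|\nabla g\|,\qquad\alpha=2\|v\|_\infty+\mu\in L^2(0,k).$$

We apply the backward uniqueness argument of Bardos and Tartar [6]. In reversed time, as long as $g\ne0$, the quotient $\mathcal Q=\|\nabla g\|^2/\|g\|^2$ satisfies
$$\mathcal Q'\le\tfrac12\alpha^2\mathcal Q,\qquad(\log\|g\|)'\ge-\mathcal Q-\alpha\sqrt{\mathcal Q}.$$
So a nonzero solution cannot reach zero in finite time. Hence $g_k=0$, and the subspace is dense.

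Each $\Sigma_k$ is therefore nowhere dense. For $v_0\notin\bigcup_k\Sigma_k$, we have $\|w(t)\|>\eta$ at arbitrarily large times. This proves Theorem 3. ∎
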